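\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\up}{\mathrm{up}}
\newcommand{\lf}{\mathrm{left}}
\newcommand{\p}{\mathrm p}
\newcommand{\step}[1]{\medskip\noindent\textbf{$\bullet$ #1.}}

\title{\bf A Short Proof of the Risk Bound for Linear Functionals in Multilayer Panels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordino, Berrett and Klopp bounded the mean squared error of a pooled spectral estimator of bilinear forms in multilayer panels with four-block missingness. We give a short proof of their theorem in full. The estimator is a bilinear form in one observed block, with two estimated weight vectors, so its error splits exactly into one Gaussian variable and two products. H\"older's inequality bounds the products, and a single elementary leave-out lemma controls both weight vectors. No expansion of singular vectors, Wishart concentration or Haar measure is needed. The same argument gives a bound that has no logarithmic factors and holds for all query vectors.
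\end{abstract}

\section{Introduction}

When several outcomes are recorded for the same units over time, the data form a stack of panels. If some units adopt a policy, their untreated outcomes are missing from then on, and one often wants an average or a contrast of the missing values in one panel. The other panels can help, because they carry information about the unit and time factors that all panels share.

\citet{bbk}, hereafter BBK, proposed a spectral estimator for this problem. Their main theorem bounds its mean squared error by two terms that shrink as panels are added and a third that does not. The proof expands the error into four leading terms and five remainders, which are controlled through eleven lemmas and corollaries (their Section~S4). This raises the question of how much of that analysis the bound requires.

Our contribution is a proof that rests on two observations. First, under the assumed signal-to-noise condition, the observed rows of the target panel have operator norm of the same order as their signal. We may therefore treat them as a single factor, never separating signal from noise in the error terms and never tracking their dependence on the estimated subspaces. Second, data projected on directions orthogonal to the signal are pure noise. Leaving those directions out gives every subspace bound we need, in a few lines. The only outside results we use are Weyl's inequality and the tail bound for the norm of a Gaussian matrix.

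\textbf{Related work.} Low-rank completion of causal panels was developed by \citet{athey}, and the estimator of BBK descends from the spectral method of \citet{baing}. For a single panel, \citet{yw} proved entrywise guarantees by a leave-one-block-out argument, and \citet{xyw} considered confidence intervals for bilinear forms. For multiple panels, the proof of BBK is the only one we know. It exploits the rotational symmetry of the noise orthogonal to the signal, an idea also used by \citet{paul} and \citet{lzz}.

Our key lemma belongs to the leave-one-out tradition \citep{abbe,chen}. Its closest relative is the comparison by \citet{zz} of the singular subspaces of a matrix before and after one column is deleted. We delete a whole subspace of rows, chosen to contain no signal. When that subspace is the full orthogonal complement of the signal, the lemma gives the one-sided rate of \citet[Theorem~3]{cz} in our signal-to-noise regime. Related bounds for linear forms of singular vectors appear in \citet{kx} and \citet{wang}. Like BBK, we also use the pseudoinverse identity of \citet{wedin} and the elementary bounds on the pooled signal strength and on the clipped inverse. All three are proved below.

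\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\sigma_j(A)$ for the $j$th largest singular value of $A$. If $A$ has full column rank, $A^\dagger:=(A^\top A)^{-1}A^\top$. A semicolon denotes vertical stacking, and $\operatorname{SVD}_r$ is the rank-$r$ truncated singular value decomposition. For a random scalar, vector or matrix $\xi$, we put $\|\xi\|_{L^q}:=(\E\|\xi\|^q)^{1/q}$. The symbol $\lesssim$ hides a factor depending only on the constants $c_\ell,c_u$ of Assumption~\ref{A1}.

\section{Bilinear form estimation with four-block missingness}

\subsection{Statistical setting}

There are $K$ layers. Layer $j$ is the $N\times T$ matrix $U\mathcal C_jV^\top+E_j$, where $U\in\R^{N\times r}$ and $V\in\R^{T\times r}$ have orthonormal columns. The singular values of every core $\mathcal C_j\in\R^{r\times r}$ lie in $[\gamma_{\min},\gamma_{\max}]\subset(0,\infty)$, and $\kappa:=\gamma_{\max}/\gamma_{\min}$. The entries of $E_1,\dots,E_K$ are independent $\mathcal N(0,\sigma^2)$ variables, with $\sigma>0$.

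In layer $j$ we observe the first $N_{1j}$ rows, denoted $Y_\up^{(j)}$, and the first $T_{1j}$ columns, denoted $Y_\lf^{(j)}$. The remaining $N_{2j}\times T_{2j}$ block is missing. Split $U=(U_{1j};U_{2j})$ and $V=(V_{1j};V_{2j})$ accordingly. Given $k\in\{1,\dots,K\}$ and unit vectors $x\in\R^{N_{2k}}$, $y\in\R^{T_{2k}}$, the target is
\[
\mu:=x^\top U_{2k}\,\mathcal C_kV_{2k}^\top\,y .
\]
Let $\bar x:=(0;x)\in\R^N$ and $\bar y:=(0;y)\in\R^T$, and set $a:=\|U_{2k}^\top x\|$ and $b:=\|V_{2k}^\top y\|$. The pooled dimensions enter through
\begin{gather*}
N_{1,\p}:=\sum_jN_{1j},\quad \rho_N:=\frac{N_{1,\p}}N,\quad p_N:=\max(N_{1,\p},T),\quad \zeta_N:=\log(N_{1,\p}+T),\\
T_{1,\p}:=\sum_jT_{1j},\quad \rho_T:=\frac{T_{1,\p}}T,\quad p_T:=\max(N,T_{1,\p}),\quad \zeta_T:=\log(N+T_{1,\p}).
\end{gather*}

\subsection{The pooled estimator}

Algorithm~\ref{alg} is Algorithm~1 of BBK. It acts on the pooled matrices
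\[
Y_\lf^\p:=(Y_\lf^{(1)}\ \cdots\ Y_\lf^{(K)})\in\R^{N\times T_{1,\p}},\qquad
Y_\up^\p:=(Y_\up^{(1)};\cdots;Y_\up^{(K)})\in\R^{N_{1,\p}\times T}.
\]

\begin{algorithm}[ht]
\caption{Pooled estimator of $\mu$, with clipping level $\tau>0$}\label{alg}
\begin{algorithmic}[1]
\State Let $\hat U=(\hat U_{1k};\hat U_{2k})$ hold the top $r$ left singular vectors of $Y_\lf^\p$.
\State Diagonalize $\hat U_{1k}^\top\hat U_{1k}=O\operatorname{diag}(\lambda_i)O^\top$ and set $\hat H^{\rm inv}_\tau:=O\operatorname{diag}(1/\max\{\lambda_i,\tau\})O^\top$.
\State Compute $(\hat U_\up,\hat\Sigma_\up,\hat V):=\operatorname{SVD}_r(Y_\up^\p)$. Let $\hat U_\up^{(k)}$ be the rows of $\hat U_\up$ belonging to layer $k$, and let $\hat V_{2k}$ be the last $T_{2k}$ rows of $\hat V$.
\State \Return $\hat\mu:=x^\top\hat U_{2k}\hat H^{\rm inv}_\tau\hat U_{1k}^\top\hat U_\up^{(k)}\hat\Sigma_\up\hat V_{2k}^\top y$.
\end{algorithmic}
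\end{algorithm}

Write $Y:=Y_\up^{(k)}=U_{1k}\mathcal C_kV^\top+E$ for the observed rows of the target layer. Assuming that $U_{1k}$ has full column rank, define the weight vectors
\[
g:=(U_{1k}^\dagger)^\top U_{2k}^\top x,\qquad
h:=VV^\top\bar y,\qquad
\hat g:=\hat U_{1k}\hat H^{\rm inv}_\tau\hat U_{2k}^\top x,\qquad
\hat h:=\hat V\hat V^\top\bar y .
\]
Since $\hat U_\up^{(k)}\hat\Sigma_\up=Y\hat V$, we have $\hat\mu=\hat g^\top Y\hat h$. Since $U_{1k}^\dagger U_{1k}=I_r$, we have $\mu=g^\top(Y-E)h$. Replacing one weight vector at a time gives the exact identity
\begin{equation}\label{eq:split}
\hat\mu-\mu=Z+g^\top Y(\hat h-h)+(\hat g-g)^\top Y\hat h,\qquad Z:=g^\top Eh .
\end{equation}

\section{Theoretical analysis}

\subsection{Upper bound}

The four assumptions below are those of BBK.

\begin{assump}\label{A1}
For absolute constants $0<c_\ell\le c_u$ and every layer $j$, the eigenvalues of $(N/N_{1j})U_{1j}^\top U_{1j}$ and of $(T/T_{1j})V_{1j}^\top V_{1j}$ lie in $[c_\ell,c_u]$.
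\end{assump}

\begin{assump}\label{A2}
$r+\max(\zeta_N,\zeta_T)\le c_{\dim}\min(N-r,T-r,N_{1k},T_{1k})$, and $c_{\rm blk}\min(\zeta_N,\zeta_T)\le r$.
\end{assump}

\begin{assump}\label{A3}
$\theta:=\sigma\gamma_{\min}^{-1}\max\big(\sqrt N,\sqrt T,\sqrt{N/\rho_T},\sqrt{NT/N_{1k}}\big)\le c_0$.
\end{assump}

\begin{assump}\label{A4}
The numbers $\nu_x:=a\sqrt{N/r}$ and $\nu_y:=b\sqrt{T/r}$ are of constant order.
\end{assump}

Here $c_{\rm blk}>0$ is a fixed constant, and BBK take $c_{\dim},c_0>0$ sufficiently small. For us it is enough that
\[
c_{\dim}\le1\qquad\text{and}\qquad c_0\le c_\star:=\frac{c_\ell}{48(10+\sqrt{c_u})}.
\]

\begin{thm}[Theorem~1 of BBK]\label{thm:main}
Let Assumptions~\ref{A1}--\ref{A4} hold with $\nu_x,\nu_y\ne0$, and let $0<\tau\le c_\ell N_{1k}/(2N)$. Put
\[
\Upsilon_{xy}:=\frac{\sigma^2(r+\zeta_N)}{\rho_N}a^2+\frac{\sigma^2(r+\zeta_T)}{\rho_T}b^2+\frac{\sigma^2N}{N_{1k}}a^2b^2,
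\]
and suppose that
\begin{equation}\label{eq:negl}
\frac{\gamma_{\max}^2N_{1k}}{\tau N}\big(p_N^{-10}+p_T^{-10}\big)+\frac{\sigma^2(N_{1k}+T)}{\tau}\big(p_N^{-5}+p_T^{-5}\big)\le c_0\Upsilon_{xy}.
\end{equation}
Then $\E(\hat\mu-\mu)^2\le c_1\Upsilon_{xy}$, where $c_1$ depends only on $c_\ell,c_u,\kappa,\nu_x,\nu_y$.
\end{thm}

We deduce this from a bound with fewer hypotheses. Define
\[
\delta_U:=\frac{\sigma}{\gamma_{\min}}\sqrt{\frac N{\rho_T}},\qquad
\delta_V:=\frac{\sigma}{\gamma_{\min}}\sqrt{\frac T{\rho_N}} .
\]
Both are at most $\theta$, because $\rho_N\ge N_{1k}/N$.

\begin{thm}\label{thm:general}
Let Assumption~\ref{A1} hold, let $\theta\le c_\star$, and let $0<\tau\le c_\ell N_{1k}/(2N)$. For all unit vectors $x$ and $y$, the variable $Z$ in \eqref{eq:split} is centered Gaussian with variance at most $\sigma^2Na^2b^2/(c_\ell N_{1k})$, and
\begin{equation}\label{eq:general}
\E(\hat\mu-\mu-Z)^2\lesssim
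\gamma_{\max}^2(\delta_U^2+\delta_V^2)\Big(a^2+\frac rN\Big)\Big(b^2+\frac rT\Big)
+\frac{\gamma_{\max}^2N_{1k}}{\tau N}\,e^{-10N_{1k}c_\star^2/\delta_U^2}.
\end{equation}
\end{thm}

Identity \eqref{eq:split} explains the rate. With $\omega:=\sqrt{N_{1k}/N}$, the factors $g$, $Y$ and $h$ have sizes $a/\omega$, $\gamma_{\max}\omega$ and $b$. Under Assumption~\ref{A4}, pooling estimates $g$ and $h$ with relative errors $\delta_U$ and $\delta_V$. The two products in \eqref{eq:split} are then of order $\gamma_{\max}ab(\delta_U+\delta_V)$, which accounts for the first two terms of $\Upsilon_{xy}$. The third term comes from $Z$, which pooling does not affect.

Unlike the expansion in BBK, this argument does not identify the first-order terms contributed by the estimated subspaces. Theorem~\ref{thm:main} makes no claim about them. We do not revisit the minimax lower bound of BBK, or their corollary for staggered adoption, which they derive from the upper bound.

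\subsection{Discussion of the assumptions}

Assumptions~\ref{A1} and~\ref{A3} carry the proof. The terms $\sqrt T$ and $\sqrt{N/\rho_T}$ in $\theta$ make the noise in $Y_\lf^\p$ small relative to its signal. The other two terms do the same for $Y$ and $Y_\up^\p$. The threshold $c_\star$ does not depend on $\kappa$.

The remaining hypotheses serve only to convert \eqref{eq:general} into $\Upsilon_{xy}$. Assumption~\ref{A4} makes $r/N$ and $r/T$ comparable to $a^2$ and $b^2$. Condition \eqref{eq:negl} absorbs the exponential term, and for this we use only the inequality $N_{1k}\ge\zeta_T$ from Assumption~\ref{A2}. The constant $c_{\rm blk}$ plays no role. The proof also shows that Theorem~\ref{thm:main} stays true if $\zeta_N$ and $\zeta_T$ are deleted from the definition of $\Upsilon_{xy}$.

\begingroup\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem[Abbe et~al.(2020)]{abbe} Abbe, E., Fan, J., Wang, K. and Zhong, Y. (2020). Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Ann. Statist.} 48, 1452--1474.
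\bibitem[Athey et~al.(2021)]{athey} Athey, S., Bayati, M., Doudchenko, N., Imbens, G. and Khosravi, K. (2021). Matrix completion methods for causal panel data models. \emph{J. Amer. Statist. Assoc.} 116, 1716--1730.
\bibitem[Bai and Ng(2021)]{baing} Bai, J. and Ng, S. (2021). Matrix completion, counterfactuals, and factor analysis of missing data. \emph{J. Amer. Statist. Assoc.} 116, 1746--1763.
\bibitem[Bordino et~al.(2026)]{bbk} Bordino, A., Berrett, T.~B. and Klopp, O. (2026). Estimation of linear functionals in multilayer panels under staggered adoption. arXiv:2607.06330.
\bibitem[Cai and Zhang(2018)]{cz} Cai, T.~T. and Zhang, A. (2018). Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. \emph{Ann. Statist.} 46, 60--89.
\bibitem[Chen et~al.(2021)]{chen} Chen, Y., Chi, Y., Fan, J. and Ma, C. (2021). Spectral methods for data science: a statistical perspective. \emph{Found. Trends Mach. Learn.} 14, 566--806.
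\bibitem[Davidson and Szarek(2001)]{ds} Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~1, 317--366. Elsevier.
\bibitem[Koltchinskii and Xia(2015)]{kx} Koltchinskii, V. and Xia, D. (2015). Perturbation of linear forms of singular vectors under Gaussian noise. arXiv:1506.02764.
\bibitem[L\"offler et~al.(2021)]{lzz} L\"offler, M., Zhang, A.~Y. and Zhou, H.~H. (2021). Optimality of spectral clustering in the Gaussian mixture model. \emph{Ann. Statist.} 49, 2506--2530.
\bibitem[Paul(2007)]{paul} Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. \emph{Statist. Sinica} 17, 1617--1642.
\bibitem[Wang(2024)]{wang} Wang, K. (2024). Analysis of singular subspaces under random perturbations. arXiv:2403.09170.
\bibitem[Wedin(1973)]{wedin} Wedin, P.-\AA. (1973). Perturbation theory for pseudo-inverses. \emph{BIT} 13, 217--232.
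\bibitem[Xia et~al.(2024)]{xyw} Xia, E., Yan, Y. and Wainwright, M.~J. (2024). Inference under staggered adoption: case study of the Affordable Care Act. arXiv:2412.09482.
\bibitem[Yan and Wainwright(2024)]{yw} Yan, Y. and Wainwright, M.~J. (2024). Entrywise inference for missing panel data: a simple and instance-optimal approach. arXiv:2401.13665.
\bibitem[Zhang and Zhou(2022)]{zz} Zhang, A.~Y. and Zhou, H.~H. (2022). Leave-one-out singular subspace perturbation analysis for spectral clustering. arXiv:2205.14855.
\end{thebibliography}
\endgroup

\appendix
\section*{Appendices}

Appendix~\ref{app:proofs} proves the two theorems. It uses the leave-out bound of Appendix~\ref{app:denoise} and the standard facts listed in Appendix~\ref{app:aux}.

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general}, which gives $\E Z^2\le\Upsilon_{xy}/c_\ell$. As $a^2=\nu_x^2r/N$ and $b^2=\nu_y^2r/T$, the first term on the right of \eqref{eq:general} equals
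\[
\kappa^2(1+\nu_x^2)(1+\nu_y^2)\Big(\frac{\sigma^2r\,b^2}{\nu_y^2\rho_T}+\frac{\sigma^2r\,a^2}{\nu_x^2\rho_N}\Big),
\]
which is at most a constant $c(\kappa,\nu_x,\nu_y)$ times $\Upsilon_{xy}$. Since $\delta_U\le c_\star$ and $N_{1k}\ge\zeta_T\ge\log p_T$, the exponential in \eqref{eq:general} is at most $p_T^{-10}$. By \eqref{eq:negl}, the second term is therefore at most $c_\star\Upsilon_{xy}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We drop the index $k$ from $N_{1k}$, $U_{1k}$, $U_{2k}$, $\hat U_{1k}$ and $\hat U_{2k}$, and write
\[
\omega:=\sqrt{N_1/N},\qquad a_*:=a+\sqrt{r/N},\qquad b_*:=b+\sqrt{r/T}\le2 .
\]
By Assumption~\ref{A1}, the singular values of $U_1$ lie in $[\sqrt{c_\ell}\,\omega,\sqrt{c_u}\,\omega]$, and in particular $r\le N_1$. Hence $\|g\|\le a/(\sqrt{c_\ell}\,\omega)$. As $\|h\|=b$ and $Z\sim\mathcal N(0,\sigma^2\|g\|^2\|h\|^2)$, the claim about $Z$ follows. It remains to bound the factors of the two products in \eqref{eq:split}.

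\step{The data block} By \eqref{eq:gauss} and \eqref{eq:moment}, $\|E\|_{L^6}\lesssim\sigma(\sqrt{N_1}+\sqrt T)\le2\theta\gamma_{\min}\omega$. Thus
\begin{equation}\label{eq:Y}
\|Y\|_{L^6}\lesssim\gamma_{\max}\,\omega .
\end{equation}

\step{The two subspaces} The signal in $Y_\lf^\p$ is $UW^\top$ with $W=(V_{11}\mathcal C_1^\top;\cdots;V_{1K}\mathcal C_K^\top)$, and
\[
W^\top W=\sum_j\mathcal C_jV_{1j}^\top V_{1j}\mathcal C_j^\top\succeq c_\ell\gamma_{\min}^2\rho_TI_r .
\]
Take $s=\gamma_{\min}\sqrt{c_\ell\rho_T}$. Then $\sigma(\sqrt N+\sqrt{T_{1,\p}})/s\le2\theta/\sqrt{c_\ell}\le1/6$, so Corollary~\ref{cor:proj} applies to $Y_\lf^\p$ with $\sigma/s=\delta_U/\sqrt{c_\ell N}$. In the same way it applies to $(Y_\up^\p)^\top$, with $V$ in place of $U$, $s=\gamma_{\min}\sqrt{c_\ell\rho_N}$ and $\sigma/s=\delta_V/\sqrt{c_\ell T}$.

Put $D:=(\hat U\hat U^\top-UU^\top)U$, and split $D=(D_1;D_2)$ in the same way as $U$. Using \eqref{eq:projmoment} with $\Pi=\bar x^\top$ and $\Pi=(I_{N_1}\ 0)$ for the first matrix, and with $\Pi=\bar y^\top$ for the second, we get
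\begin{equation}\label{eq:three}
\|x^\top D_2\|_{L^6}\lesssim\delta_Ua_*,\qquad
\|D_1\|_{L^6}\lesssim\delta_U\omega,\qquad
\|\hat h-h\|_{L^6}\lesssim\delta_Vb_* .
\end{equation}
In particular $\|\hat h\|_{L^6}\lesssim b_*$. Next take $\Pi=(I_{N_1}\ 0)$ and $t=8c_\star\sqrt{N_1}/\delta_U$ in \eqref{eq:projtail}. The threshold there is at most $12(10+\sqrt{c_u})c_\star\omega/\sqrt{c_\ell}=\sqrt{c_\ell}\,\omega/4$. So the event $\mathcal B:=\{\|D_1\|>\sqrt{c_\ell}\,\omega/4\}$ satisfies
\begin{equation}\label{eq:bad}
\Pp(\mathcal B)\le4e^{-32N_1c_\star^2/\delta_U^2}.
\end{equation}

\step{The regression weights} Let $R:=\hat U^\top U$, so that $\|R\|\le1$ and $\hat UR=U+D$. Outside $\mathcal B$, Weyl's inequality gives
\[
\sigma_r(\hat U_1)\ge\sigma_r(\hat U_1R)=\sigma_r(U_1+D_1)\ge\tfrac34\sqrt{c_\ell}\,\omega\ge\sqrt\tau .
\]
Thus $R$ is invertible and no eigenvalue is clipped. It follows that $\hat g^\top=x^\top\hat U_2\hat U_1^\dagger=x^\top(\hat U_2R)(\hat U_1R)^\dagger$, and so
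\[
(\hat g-g)^\top=x^\top D_2(U_1+D_1)^\dagger+x^\top U_2\big\{(U_1+D_1)^\dagger-U_1^\dagger\big\}.
\]
Both pseudoinverses have norm $\lesssim1/\omega$. By \eqref{eq:pinv}, outside $\mathcal B$ we therefore have
\[
\|\hat g-g\|\lesssim\omega^{-1}\|x^\top D_2\|+a\,\omega^{-2}\|D_1\| .
\]
On $\mathcal B$ we use the bounds $\|\hat g\|\le\max_i\sqrt{\lambda_i}/\max(\lambda_i,\tau)\le\tau^{-1/2}$ and $\|g\|\le\tau^{-1/2}$, which always hold. Together with \eqref{eq:three}, this gives
\begin{equation}\label{eq:g}
\|\hat g-g\|_{L^6}\lesssim\delta_Ua_*/\omega+\tau^{-1/2}\,\Pp(\mathcal B)^{1/6}.
\end{equation}

\step{Conclusion} Apply H\"older's inequality to \eqref{eq:split}, and insert \eqref{eq:Y}, \eqref{eq:three} and \eqref{eq:g}:
\begin{align*}
\|\hat\mu-\mu-Z\|_{L^2}
&\le\|Y\|_{L^6}\big(\|g\|\,\|\hat h-h\|_{L^6}+\|\hat g-g\|_{L^6}\|\hat h\|_{L^6}\big)\\
&\lesssim\gamma_{\max}(\delta_U+\delta_V)a_*b_*+\gamma_{\max}\,\omega\,\tau^{-1/2}\,\Pp(\mathcal B)^{1/6}.
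\end{align*}
Squaring and using \eqref{eq:bad} proves \eqref{eq:general}.
\end{proof}

\section{Matrix denoising by leaving out pure noise}\label{app:denoise}

The notation of this appendix is local to it. Let $X=UW^\top+E\in\R^{n\times m}$, where $U\in\R^{n\times r}$ and $W\in\R^{m\times r}$ are deterministic, $U^\top U=I_r$, and $E$ has independent $\mathcal N(0,\sigma^2)$ entries. Assume that
\[
\sigma_r(W)\ge s\ge6\sigma(\sqrt n+\sqrt m),
\]
and let $(\hat U,\hat\Sigma,\hat V):=\operatorname{SVD}_r(X)$.

\begin{lemma}\label{lem:leave}
Let $L\in\R^{n\times q}$ be deterministic, with $L^\top L=I_q$ and $L^\top U=0$. For every $t\ge0$,
\[
\Pp\Big\{\|L^\top\hat U\|>\frac{6\sigma}{s}\big(\sqrt q+\sqrt r+t\big)\Big\}\le2e^{-t^2/2}.
\]
\end{lemma}

\begin{proof}
Since $\|L^\top\hat U\|\le1$, we may assume that $\sigma t\le s/6$. Split the data into
\[
F:=L^\top X=L^\top E\qquad\text{and}\qquad X_0:=(I-LL^\top)X=UW^\top+(I-LL^\top)E .
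\]
These matrices are jointly Gaussian and uncorrelated, hence independent. Let $V_0$ hold the top $r$ right singular vectors of $X_0$. Given $X_0$, the $q\times r$ matrix $FV_0$ has independent $\mathcal N(0,\sigma^2)$ entries. By \eqref{eq:gauss}, with probability at least $1-2e^{-t^2/2}$,
\[
\|E\|\le s/3\qquad\text{and}\qquad\|FV_0\|\le\sigma(\sqrt q+\sqrt r+t).
\]
Work on this event, and put $Q:=I-V_0V_0^\top$. Then $\|F\|\le s/3$, and Weyl's inequality gives $\sigma_r(X)\ge2s/3$ and $\|X_0Q\|=\sigma_{r+1}(X_0)\le s/3$.

We have $\hat V\hat\Sigma^2=X^\top X\hat V=X_0^\top X_0\hat V+F^\top F\hat V$, and the projection $Q$ commutes with $X_0^\top X_0$. Therefore
\[
Q\hat V\hat\Sigma^2=(X_0Q)^\top(X_0Q)\,Q\hat V+QF^\top F\hat V .
\]
Taking norms gives $\frac49s^2\|Q\hat V\|\le\frac19s^2\|Q\hat V\|+\frac13s\|F\hat V\|$, that is, $\|Q\hat V\|\le\|F\hat V\|/s$. Consequently
\[
\|F\hat V\|\le\|FV_0\|+\|F\|\,\|Q\hat V\|\le\|FV_0\|+\tfrac13\|F\hat V\| ,
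\]
so $\|F\hat V\|\le\frac32\|FV_0\|$. Finally, $L^\top\hat U=F\hat V\hat\Sigma^{-1}$ has norm at most $9\|FV_0\|/(4s)$.
\end{proof}

\begin{cor}\label{cor:proj}
Let $P:=UU^\top$ and $\hat P:=\hat U\hat U^\top$, and let $\Pi\in\R^{q\times n}$ be deterministic with $\|\Pi\|\le1$. For every $t\ge0$,
\begin{equation}\label{eq:projtail}
\Pp\Big\{\|\Pi(\hat P-P)\|>\frac{12\sigma}{s}\big(\sqrt q+\sqrt r+\sqrt n\,\|\Pi U\|+t\big)\Big\}\le4e^{-t^2/2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:projmoment}
\|\Pi(\hat P-P)\|_{L^6}\lesssim\frac\sigma s\big(\sqrt q+\sqrt r+\sqrt n\,\|\Pi U\|\big).
\end{equation}
\end{cor}

\begin{proof}
Let $L$ be an orthonormal basis of the range of $(I-P)\Pi^\top$, which has dimension at most $q$. Let $U_\perp$ be an orthonormal basis of the range of $I-P$. We have $\|U^\top(I-\hat P)\|=\|U_\perp^\top\hat U\|$, because both sides have square $1-\sigma_r(U^\top\hat U)^2$. The identity $\hat P-P=(I-P)\hat P-P(I-\hat P)$ then gives
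\[
\|\Pi(\hat P-P)\|\le\|L^\top\hat U\|+\|\Pi U\|\,\|U_\perp^\top\hat U\| ,
\]
where an empty basis contributes zero. Apply Lemma~\ref{lem:leave} to $L$ and to $U_\perp$. Since $\sqrt{n-r}+\sqrt r\le2\sqrt n$ and $\|\Pi U\|\le1$, this yields \eqref{eq:projtail}. The moment bound follows from \eqref{eq:moment}.
\end{proof}

\section{Auxiliary results}\label{app:aux}

Weyl's inequality states that $|\sigma_j(A)-\sigma_j(B)|\le\|A-B\|$ for matrices of equal size. If $G\in\R^{n\times m}$ has independent $\mathcal N(0,\sigma^2)$ entries, then by \citet[Theorem~II.13]{ds},
\begin{equation}\label{eq:gauss}
\Pp\big\{\|G\|>\sigma(\sqrt n+\sqrt m+t)\big\}\le e^{-t^2/2}\qquad\text{for all }t\ge0 .
\end{equation}
For a random variable $\xi\ge0$ and numbers $\alpha,\beta>0$, integrating the tail of $(\xi-\alpha)_+$ shows that
\begin{equation}\label{eq:moment}
\Pp(\xi>\alpha+\beta t)\le4e^{-t^2/2}\ \text{ for all }t\ge0
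\quad\Longrightarrow\quad\|\xi\|_{L^6}\le\alpha+3\beta .
\end{equation}
Finally, let $A$ and $B$ have the same size and full column rank. From $A^\dagger A=I$ and $B^\top(I-BB^\dagger)=0$ we obtain the identity of \citet{wedin},
\[
A^\dagger-B^\dagger=A^\dagger(B-A)B^\dagger+(A^\top A)^{-1}(A-B)^\top(I-BB^\dagger).
\]
Taking norms gives
\begin{equation}\label{eq:pinv}
\|A^\dagger-B^\dagger\|\le\|A^\dagger\|\big(\|A^\dagger\|+\|B^\dagger\|\big)\|A-B\| .
\end{equation}

\end{document}
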